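# Sliding Cubes in Parallel with Bounded Stretch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the makespan of parallel reconfiguration in the three-dimensional sliding cube model in terms of the distance that the modules have to travel. The best previous bound, $O(A+h)$, depends on the projection area and the height of the two configurations, however similar they are.

We give a polynomial-time algorithm with makespan $O(\min\{L,\sigma^c\delta\})$, for both labeled and unlabeled modules. Here $L$ is the longest side of the common bounding box, $\delta$ is the largest distance between the start and the target of a module, and $c$ is a constant. The parameter $\sigma$ measures the largest region that is either solid or crossed only by chains of width one. In particular, the optimal makespan can be approximated within a constant factor when $\sigma$ is bounded. We also prove a converse: a family of shapes admits labeled schedules of makespan $O(\delta)$ if and only if $\sigma$ is bounded on it.

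## 1 Introduction

In the sliding cube model of Fitch, Butler, and Rus [13], a modular robot is a connected set of unit cubes. It changes shape by moving cubes along one another, while the cubes at rest stay connected. If one module moves at a time, then $O(n^2)$ moves suffice for $n$ modules [1], and input-sensitive bounds are also known [3, 6, 15].

When modules move in parallel, the objective is the number of rounds, called the *makespan*. In the plane, a makespan linear in the perimeter of the bounding box is always possible [5]. In three dimensions, Akitaya, Dorfer, Kramer, Rieck, Shahrouzi, and Stock [4] achieve $O(A+h)$, where $A$ is the area of the vertical projection and $h$ is the height. They also prove that minimizing the makespan is log-APX-hard.

All these algorithms pass through a canonical shape, so they do not benefit when start and target are close. Akitaya, Korman, and Stock [6] ask for a better parameter and point out the lack of approximation algorithms. For the makespan, the natural candidate is the *displacement* $\delta$, the largest distance that a module must cover. Every schedule takes at least $\delta$ rounds, and the ratio of its makespan to $\delta$ is its *stretch*.

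### 1.1 Our contributions

Reconfiguration needs modules that can be spared and empty cells to move them into. Let $Q_r(x)$ be the cube of cells within $L_\infty$-distance $r$ of $x$. For a module $x$ of a configuration $C$, call $Q_r(x)$ **rigid** if it does not contain all of $C$ and

- all of its cells are occupied, or
- every module in it has exactly two neighbors.

The **rigidity** $\sigma(C)$ is the least $r\ge1$ for which no $Q_r(x)$ is rigid.

**Theorem 1.** *There is a constant $c$ with the following property. Let $C_1,C_2$ be labeled or unlabeled configurations of $n\ge3$ modules, with displacement $\delta$ and rigidity at most $\sigma$. Let $L$ be the longest side of their common bounding box. Then a schedule from $C_1$ to $C_2$ of makespan*
$$O(\min\{L,\ \sigma^{c}\delta\})$$
*can be computed in time polynomial in $n$ and $\delta$.*

If the two bounding boxes meet, then $L=O(A+h)$, so this implies the makespan bound of [4]. The gain can be large. To shift a hollow cube of side $L$ by one unit, [4] guarantees $O(L^2)$ rounds and Theorem 1 guarantees $O(1)$.

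The dependence on $\sigma$ is necessary.

**Theorem 2.**

*(a) For every labeled configuration $C$, some relabeling of $C$ with displacement $1$ requires makespan $\Omega(\log\sigma(C))$.*

*(b) For all $\sigma,\delta\ge1$, some unlabeled instance with rigidity $O(\sigma)$ and displacement $\delta$ requires makespan $\Omega(\sigma\delta)$.*

The two theorems immediately give the following.

**Corollary 3.** *The minimum makespan, labeled or unlabeled, can be approximated within a factor $O(\sigma^c)$. The labeled instances with shapes in a family $\mathcal F$ admit schedules of bounded stretch if and only if $\sigma$ is bounded on $\mathcal F$.*

The log-APX-hardness reduction in [4] relies on long spikes of width one. By Corollary 3, any such reduction needs unbounded rigidity, unless P = NP.

We have not optimized $c$ or the hidden constants, and our schedules are not in-place.

### 1.2 Related work

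Constant stretch is known for planar robots without a connectivity constraint [9]. It is also known for connected planar swarms of sufficiently large scale [10, 11], in a model that requires neither a stationary backbone nor supporting modules. Our lower bound for thin configurations extends an example from [11], which swaps neighbors along a line. The parameterized complexity of short sequential schedules is studied in [16].

Several of our tools have predecessors. Lemma 4 is a variant of the ball-growing procedure in [4], and Claim 14 is a variant of the teleport lemma there. Like the snakes of [4], our piles pass through the rest of the configuration and compress it by sweeping. Small teams of helper modules appear in [2, 6], and tiles of side proportional to $\delta$ appear in [9, 10, 11]. We find regions with a sparse boundary by the growth argument of Awerbuch [8].

## 2 Preliminaries

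Cells are points of $\mathbb Z^3$, and two cells are *neighbors* if they share a face. Distances are in $L_\infty$ unless stated otherwise, and $B_r(x)$ is the $L_1$-ball. For a cube $Q$, we write $\lambda Q$ for the concentric cube with $\lambda$ times its side. A set is *full* if all its cells are occupied.

**Configurations.** A configuration is a connected set of cells, each holding one module. Labeled modules have individual targets, and $\delta$ is the largest distance from a start to its target. For unlabeled modules, $\delta$ is the value of a bottleneck matching between $C_1$ and $C_2$. Such a matching provides labels, so it suffices to prove Theorem 1 for labeled modules.

**Moves and transformations.** We use the model of [4, 5]. A *square* is a 4-cycle $(p,q,r,s)$ of cells. A *slide* takes a module from $p$ to $q$ along modules at $r$ and $s$. A *convex transition* takes it from $p$ through $q$ to $r$, around a module at $s$.

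A *transformation* performs moves simultaneously, at constant speed, in unit time, and without overlaps. Supporting modules are stationary, and the stationary modules are connected. A *schedule* is a sequence of transformations, and every schedule can be reversed.

**Safe schedules.** Let $\Omega$ be a cube that does not contain $C$, and let $Z$ agree with $C$ except in the interior of $\Omega$. We call $Z$ *sound* in $\Omega$ if

- every component of $Z\cap\Omega$ reaches the boundary layer of $\Omega$, and
- boundary cells connected in $C\cap\Omega$ are also connected in $Z\cap\Omega$.

A schedule in the interior of $\Omega$ is *safe* if its stationary modules are always sound. Safe schedules in disjoint cubes can run simultaneously.

In Sections 4 and 5 we deduce connectivity only by attaching cells to a connected set, or by deleting cells whose neighbors stay connected nearby. Both operations also preserve soundness. The results there therefore give safe schedules when their backgrounds are sound in a cube containing the region of operation.

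**Three simple facts.**

- A cell $x$ is *deep* if at most two other cells of $Q_1(x)$ are empty. Deleting a module from a deep cell does not separate its neighbors, because the octahedron graph is 4-connected. Such a module can slide into any empty neighbor.
- A rooted spanning tree on at least $k$ cells has a rooted subtree with between $k$ and $6k$ cells.
- Let $F'$ and $Z$ be intersecting connected sets. A *tour* traverses $Z$ depth-first from a cell of $F'$ and deletes each cell outside $F'$ at its last visit. This reduces $F'\cup Z$ to $F'$ through connected sets.

**Cited results.**

- **(R1)** Any two unlabeled configurations of $n\ge2$ modules can be transformed into each other [1].
- **(R2)** On a 2-connected graph that is not a cycle and has two unoccupied vertices, labeled pebbles can be rearranged arbitrarily by polynomially many moves along edges [14].
- **(R3)** Any permutation of the vertices of a $j\times j\times j$ grid can be realized by $O(j)$ rounds of swaps along disjoint edges [7].
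- **(R4)** Any $k\ge1$ points of a cubic grid of side $s$ lie in a connected set of $O(sk^{2/3})$ points [12].

## 3 Lower bounds

**Proof of Theorem 2.** (b) Take a line of $m$ modules along the $x$-axis, and attach one extra module at every $(\sigma+1)$-st position. Let the target be its translate by $(0,\delta,0)$.

The stationary modules in round $i$ span at least $m-2i$ values of $x$, so at most $m/\sigma+1+2i$ modules move. The sum of the $y$-coordinates must grow by at least $m\delta$. A makespan $T$ therefore satisfies $T(m/\sigma+1+2T)\ge m\delta$, which gives $T\ge\sigma\delta/2$ for large $m$.

(a) We may assume that $r=\sigma(C)-1$ is large. Let $Q_r=Q_r(x)$ be rigid. Suppose that every relabeling with displacement $1$ can be reached in $T<r/3$ rounds.

*Case 1: all modules in $Q_r$ have two neighbors.* Swap the labels along a maximal matching of neighbors. Put $m(\rho)=|C\cap Q_\rho|$ and fix $\rho\le r-T-1$. Call a module *spoiled* if it started in $Q_{\rho+T+1}\setminus Q_\rho$, or if it started in $Q_\rho$ and has already moved.

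Suppose that $a$ modules are spoiled. Among the unspoiled modules of $Q_\rho$, set aside those adjacent to the initial or current cell of a spoiled module. There are at most $12a$ of them. The rest have exactly their two original neighbors, and they form at most $12a$ paths.

At most two modules of such a path move in the next round. Otherwise the middle one has a stationary neighbor between two moving modules. The whole backbone then lies between these two, so all modules lie on the path, which is false.

Hence $a$ grows by a factor of at most $37$ per round. At the end, one of any two neighbors has moved, so $a\ge m(\rho)/2$. This gives
$$m(\rho+T+1)\ge\left(1+\tfrac12\,37^{-T}\right)m(\rho).$$
Iterating $\lfloor r/(T+1)\rfloor$ times and using $m(r)\le(2r+1)^3$ yields $T=\Omega(\log r)$.

*Case 2: $Q_r$ is full.* Only modules within distance $T$ of its boundary can leave $Q_r$. So $Q_r$ always has $O(Tr^2)$ empty cells, and $O(Tr^2)$ maximal axis-parallel runs of occupied cells.

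At the start of a round, the velocity components along a run lie in $\{0,\pm1,\pm2\}$. They are monotone along the run, since modules cannot overlap. Four thresholds per run thus describe all initial velocities, and likewise all final velocities. These determine the moves inside $Q_{r-2}$, because distinct convex transitions pass through distinct cells.

Consequently, the modules that start in $Q_{r/2}$ have at most $r^{O(T^2r^2)}$ possible final placements. There are $2^{\Omega(r^3)}$ relabelings of $Q_{r/2}$ with displacement $1$. Hence $T=\Omega(\sqrt{r/\log r})$. ∎

## 4 Heaps

In this section modules are unlabeled. Order the cells *around* $x$ by their $L_1$-distance from $x$. Among cells at equal distance, those on the three axes through $x$ come last.

Let $F$ be a connected set, called the **background**, and let $x\in F$. A **heap** of $k$ modules at $x$ occupies the first $k$ cells around $x$ that are not in $F$. We assume that $F$ contains no full cube of side $\omega$, so the radius of the heap is polynomial in $\omega$ and $k$. An operation is *local* if its number of moves and the diameter of the region it uses are polynomial in $\omega$ and $k$.

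**Lemma 4 (Pump).** *Let $B_5(x)$ be full, and let the first empty cell $e$ around $x$ have $L_1$-distance $r+1$ from $x$. Then $O(r)$ moves in $B_{r+2}(x)$ fill $e$ and vacate $x$. They can avoid moving a prescribed module whose cell differs from $x$ in all three coordinates.*

*Proof.* Let $x=0$. An *inner neighbor* of a cell is a neighbor closer to $0$. A cell off the axes has at least two. Any other nonzero cell has one, on the same axis.

Suppose first that $e$ is off the axes. Follow inner neighbors from $e$ to a cell at $L_1$-distance $2$, staying off the axes. This path can avoid the prescribed cell, since a cell with three nonzero coordinates has three inner neighbors off the axes.

Slide the modules of the path outward, one at a time. Each slide is supported by the two cells obtained by reducing another nonzero coordinate. At any moment, the vacated cells of $B_r$ are off the axes and have distinct distances from $0$. Every other occupied cell of $B_{r+1}$ therefore still reaches $0$ through inner neighbors. Two more slides, from deep cells, bring the hole to $0$.

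Now suppose that $e=(0,0,r+1)$, and put $f=(1,0,r+1)$. The module at $(0,0,r)$ slides to $e$ if $f$ is occupied. Otherwise it makes a convex transition to $f$. The modules below it, down to $0$, then slide up one at a time. Finally, if needed, the first module slides from $f$ to $e$. The four columns next to the axis are full up to height $r$, and they provide support and connectivity throughout. ∎

**Lemma 5.** *There is a constant $\kappa$ such that a heap of $k\ge\kappa w$ modules at $x$, where $w\ge1$, can perform the following local operations and their reverses:*

*(a) move to a cell $y\in F$ within distance $w$ of $x$;*

*(b) give up one module in order to add to $F$ a neighbor $y$ of $F$ within distance $w$ of $x$.*

*Proof.* Let $\gamma$ be a path of length $O(w)$ from $x$ to $y$. Its *tube* $D=\bigcup_{z\in\gamma}B_6(z)$ has $O(w)$ cells. We fill the balls in order, so $B_5(z)$ is already full when we reach $z$.

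To fill the first empty cell around $z$, pump at $z$. Move the resulting hole along the deep cells of $\gamma$ to $x$. Then apply a reverse pump at $x$, which removes the last heap module outside the part of the tube built so far.

This produces the background $F\cup D$ with a heap at $x$. The same configuration is reached from $F\cup\{y\}$ with a heap of $k-1$ modules, which proves (b). For (a), transfer the remaining heap modules to $y$ in the same way, and dismantle the tube from $y$. ∎

In particular, a heap can walk along the background and add or delete cells as it goes. The next two lemmas create heaps. Statements marked (⋆) are proved in the appendix.

**Lemma 6 (⋆).** *There is a constant $k_0\ge\kappa$ with the following property. Suppose that $S\subset C$ and $C\setminus S$ are connected and $k_0\le|S|\le6k_0$. Then a local operation turns $C$ into the background $C\setminus S$ with a heap of $|S|$ modules, at any prescribed background cell adjacent to $S$.*

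**Lemma 7 (⋆).** *There is a polynomial $g=g(\sigma,k)$ such that the following holds whenever $\sigma(C)\le\sigma$, $x\in C$, and $C\not\subseteq Q_g(x)$.*

*(a) The cube $Q_g(x)$ contains a **spare** module, whose deletion leaves a set that is sound in $Q_g(x)$.*

*(b) A schedule of length polynomial in $\sigma$ and $k$, safe in $Q_g(x)$, creates a heap of at least $k$ modules.*

## 5 Piles

We now combine many heaps to work in parallel. From here on, modules are labeled.

Partition space into cubic **blocks** of odd side $b$. The **cage** of a block consists of its boundary layer and the three axis-parallel lines through its center. It has fewer than $7b^2$ cells. We write $O^*$ to hide factors polynomial in $b$.

Let $u<U$ be large constant multiples of $b^2$, chosen in Lemma 9. A background $F$ is **roomy** if every block center has at least $2U$ cells outside $F$ and the cage within $L_1$-distance $b/10$. If $F$ contains no full cube of side $\omega$, this holds when $b$ is a large multiple of $\omega^3$. All backgrounds below are connected and roomy, and none lies in the interior of a single block.

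A **pile** over $F$ occupies a connected set of blocks. One of them, the **anchor**, meets $F$. Each block has a *load* of between $8b^2$ and $U$ modules, which complete its cage and form a heap at its center. The pile is *normal* if all loads lie in $[u,4u]$. A **state** is a background with a normal pile. By Lemma 5, a heap of at least $u$ modules can turn itself into a normal pile.

**Lemma 8 (⋆).** *Let $X$ and $Y$ be neighboring blocks of a pile. The modules within distance $3b$ of $X$ can be permuted arbitrarily, fixing all others, by $O^*(1)$ moves within distance $O(b)$ of $X$.*

By Lemma 5, a block can send part of its load to a neighboring block, first building the cage there if necessary. It can also absorb one of its background modules, provided that the others stay attached to its cage. Lemma 8 lets us choose the modules that are sent and put all others back. These operations are safe in cubes of side $O(b)$. By working through $O(1)$ residue classes of blocks, we can perform one operation in every block in time $O^*(1)$.

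### 5.1 Reshaping and editing

**Lemma 9.** *Consider two normal piles over the same background, with the same modules and the same anchor. If both lie within distance $s$ of the anchor, they can be transformed into each other in time $O^*(s)$.*

*Proof.* Suppose that a pile is divided into parcels of $\Omega(u)$ modules. We can move every parcel by $O(1)$ blocks in time $O^*(1)$, provided that the result is again connected and contains the anchor. To do so, spread each parcel along a path from its old block to its new block. The same intermediate pile is reached from the other side.

Identify blocks with points of $\mathbb Z^3$, with the anchor at $0$, and call each initial load a *packet*. An *arrangement* has $O(1)$ packets per point, occupies $0$, and is connected when points at distance at most $16$ are joined. We represent it by spreading each packet evenly over the cube of radius $8$ around its point. A *step* between two arrangements moves each packet by $O(1)$, and so takes time $O^*(1)$.

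We use three operations, described here for the $x$-axis. Each changes a parameter $t$ by one per step.

- *Fold.* Apply $x\mapsto\min(x,t-x)$ for decreasing $t\ge0$. This map is 1-Lipschitz and at most two-to-one.
- *Sweep.* For $t$ decreasing to $0$, put the packets with $x\ge t$ on each line at positions $t,t+1,\ldots$, in order. The result consists of the image under $x\mapsto\min(x,t)$ with rows attached, so it stays connected.
- *Dilate.* Apply $x\mapsto x+7\min(x,t)$ for increasing $t$.

First use mirrored folds to move all packets to the nonnegative octant. Then sweep along the three axes. Now each point has at most one packet, and the occupied points form a down-closed subset of $[0,s']^3$ with $s'=O(s)$.

Let $a$ be the cube root of the number of packets, rounded up. Since the set is down-closed, every occupied point has a coordinate less than $a$. Fold each axis at $t=s'$. This keeps that property and leaves at most eight packets per point. Dilate each axis up to $t=a$, and separate coinciding packets by offsets $0,\ldots,7$ in a coordinate that was less than $a$. Former neighbors are now at distance at most $15$.

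Three more sweeps give a down-closed set in a cube of side at most $s'/2+8a$. We repeat this while $s'>32a$. The sides decrease geometrically, so the total is $O(s)$ steps.

The down-closed set now fills a constant fraction of its cube. Hence it contains $[0,j]^3$, where $j+1=\Theta(a)$ and $j$ can be chosen to depend only on the number of modules. With $O(1)$ further folds, the packets occupy exactly $[0,j]^3$. Contract each packet into its block.

Apply this procedure to both piles. By (R3), we can send one module between each pair of any matching of blocks in time $O^*(j+1)$, with the other blocks contributing blanks. Loads are $O^*(1)$, so $O^*(1)$ matchings make the loads of the two piles agree. The remaining permutation of the modules is a product of two involutions, and each involution splits into $O^*(1)$ matchings of blocks.

All loads in this proof are within constant factors of $u$. We choose $u$ and $U$ so that they lie in $[8b^2,U]$. ∎

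**Lemma 10 (Edit).** *Let two states have the same modules. Suppose that their labeled backgrounds agree outside a connected set $W$ of blocks containing both anchors, and that both piles have at least $10u|W|$ modules. If $W$ and the piles lie in a cube of side $s$, the states can be transformed into each other in time $O^*(s)$.*

*Proof.* In each state, reshape the pile to cover $W$ with loads in $[2u,3u]$. From now on, count the cages of $W$ as background.

Every other background module in $W$ is connected to the cage of its own block within that block. Absorb these modules from the leaves inward, one per block per round, and reshape between rounds. After $b^3$ rounds, the two backgrounds differ only in the labels on the cages of $W$.

Each pile has more than twice as many modules as these cages. We can therefore choose enough modules that lie in both piles, bring them to the appropriate blocks, and exchange them with the cage modules by Lemma 8. The backgrounds are now equal, and Lemma 9 finishes the proof. ∎

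Consider a pile with $N\ge10^4u$ modules and a walk that stays within distance one of the background. One edit takes time $O^*(N)$ and advances the anchor by $\Omega(N/u)$ steps of the walk. It can also absorb modules within distance $b$ of these steps, if the background stays connected. A pile can thus **travel** along a walk of length $\lambda$ in time $O^*(\lambda+N)$.

### 5.2 Scaffold and absorb

A pile of size proportional to $R$ suffices to rebuild a whole cube of side $R$.

**Lemma 11.** *There is $\Lambda$, polynomial in $b$, with the following property. Let two states have the same modules, and let their labeled backgrounds $F,F'$ agree outside a cube $Q$ of side $R$. Suppose that both anchors meet $Q$, and that both piles have at least $\Lambda R$ modules and lie within distance $O^*(R)$ of $Q$. Then the states can be transformed into each other in time $O^*(R)$, within distance $O^*(R)$ of $Q$.*

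*Proof.* Enlarge $Q$ to a cube $Q_0$ of blocks whose side $s_0$, counted in blocks, is a power of two. Given $Q_j$ of side $s_j>1$, divide $3Q_j$ into $216$ cubes of side $s_j/2$. Let $Q_{j+1}$ be one that contains the most modules of $F$. Put $m_j=|F\cap3Q_j|$.

One of the $s_j$ layers of blocks in $3Q_j\setminus Q_j$ meets $F$ in at most $m_j/s_j$ blocks. Let $Y_j\supseteq Q_j$ be the cube enclosed by that layer. By (R4), these blocks and a fixed block $z_j$ of $Q_j$ lie in a connected set $W_j\subseteq 3Q_j$ with
$$|W_j|=O\big(s_j+s_j^{1/3}m_j^{2/3}\big).\tag{1}$$
Define a second sequence $Q'_j,Y'_j,W'_j,z'_j$ in the same way from $F'$.

We maintain a connected *scaffold* of cages in the background. A first edit builds $O(R)$ cages that join both anchors and all $z_j$ and $z'_j$. We then run through the first sequence from the smallest cube to the largest. *Stage $j$* moves the anchor to $z_j$, adds the cages of $W_j$ to the scaffold, and absorbs all modules in $Y_j$ that are not on the scaffold. Every remaining background neighbor of an absorbed module is on the scaffold, so the background stays connected.

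*The pile is large enough.* Let $G$ be the initial size of the pile plus the number of modules of $F$ in the cubes cleared so far. Before stage $j$, we have $m_i=O(b^3G)$ for every $i\ge j$. Indeed, either $Q_{i+1}$ has been cleared and $m_i\le216G$, or $s_i=1$.

Summing (1) and using $G\ge\Lambda R$, the scaffold including $W_j$ has
$$O(R+b^2R^{1/3}G^{2/3})=O(b^2\Lambda^{-1/3}G)$$
blocks. We choose $\Lambda$ so that this is at most $G/(100u)$. Then the pile has between $G/2$ and $G$ modules, and one edit builds $W_j$.

*Each stage is fast.* The scaffold and the modules to be absorbed form a connected set of size $O^*(G)$. Cut a tour of this set into $O^*(1)$ segments of length at most $G/(100u)$. Project each segment to the nearest points of $7Q_j$ and join it to the anchor. One edit on the resulting blocks performs the deletions of that segment. Stage $j$ thus takes time $O^*(s_j+G^{1/3})$.

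Let $G_0$ be the value of $G$ at the start of the run. The stages with $s_j^3\le G_0$ satisfy $m_j=O(b^3G_0)$ from the outset. We execute them together as one stage, in time $O^*(R)$. In each later stage, the cubes cleared during this run lie in $7Q_j$, so $G=O^*(s_j^3)$. The times form a geometric series with sum $O^*(R)$.

*A common state.* Next we run through the second sequence. What remains of $F$ off the scaffold lies outside $Q$ and so belongs to $F'$. Hence the connectivity argument applies again. Every module of $F'\cap Q$ started in $F\cap Q$ or in the pile, so it is already counted in $G$. Hence the size estimates also apply again.

Starting from the other state, run the two sequences in the opposite order. The resulting backgrounds differ only in the labels on the scaffold, and one last edit makes the states equal. ∎

## 6 The algorithm

### 6.1 The bound $O(L)$

We first break up solid regions.

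**Lemma 12.** *In time $O(L)$, any configuration in a cube of side $L$ can be transformed into one that lies in a cube of side $O(L)$ and contains no full cube of side $62$.*

*Proof.* Partition space into cubes of side $31$, and treat all vertical columns of these cubes in parallel.

Let $X$ be the lowest full cube of a column. Let $x$ be the lowest cell on the central axis, above the center of $X$, for which $B_6(x)$ is not full. Pump at $x$, and move the hole down the axis to the center of $X$. The filled cell lies above $X$, so the lowest full cube strictly rises. Cubes above the original configuration never become full. Hence $O(L)$ repetitions suffice.

Successive holes start at nondecreasing heights and stop at increasing heights. We can therefore start each pump a constant time after the previous one and move all holes simultaneously, keeping them at least $20$ cells apart. ∎

**Proof of the bound $O(L)$ in Theorem 1.** Suppose first that $n$ is bounded by a constant. By (R1), we can form a straight chain and translate it at constant speed. Its last module can walk to the other end. Its last two modules can be swapped by parking them on two sides of the third. These operations realize every labeling.

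For larger $n$, apply Lemma 12 to both configurations. Then $b$ is a constant, and both results lie in a cube $Q$ of side $R=O(L)$.

If $n>7\Lambda R$, choose in each configuration a rooted subtree of a spanning tree with between $\Lambda R$ and $6\Lambda R$ modules. Apply Lemma 6 to a small subtree of it. The heap tours the large subtree, becomes a pile once it has $10^4u$ modules, and absorbs the rest of the subtree. This takes time $O(L)$, and then Lemma 11 applies.

If $n\le7\Lambda R$, the pile instead tours the whole configuration and leaves a single cage as background. Edits move this cage through empty space at constant speed. A final edit identifies the two states. ∎

### 6.2 Changing one cube

When the rigidity is small, the pile needed in Lemma 11 can be collected nearby.

**Lemma 13.** *There is $P$, polynomial in $\sigma$, with the following property. Let $H,H'$ be labeled configurations of the same modules, with rigidity at most $\sigma$, that agree outside a cube $Q$ of side $R\ge P$. Suppose that they are not contained in $\Omega=PQ$. Then two schedules of makespan at most $PR$, both safe in $\Omega$, take $H$ and $H'$ to the same configuration.*

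*Proof.* We may assume that $H$ meets $Q$. Put $g_1=g(\sigma,1)$. Choose a maximal set of modules outside $2Q$ at pairwise distance more than $2g_1$. For each, choose a spare module by Lemma 7(a). Their cubes are disjoint and miss $Q$, so any subset of these spares can be deleted from either configuration. A path of $\lambda$ modules outside $2Q$ passes within distance $3g_1$ of at least $\lambda/(6g_1+1)^3$ spares.

Let $\gamma$ be a path in $H$ from a cell $x$ on the boundary of $3Q$ to the boundary of $\Omega$, never returning to $3Q$. Use Lemma 7(b) to create a heap of at least $4\kappa g_1$ modules in a cube $Q_g(x)$. Disregard the spares whose cubes meet $Q_g(x)$. Every full cube in the background has side $O(g)$, and we choose $b$ accordingly.

The heap follows a background path away from $Q_g(x)$ and collects spares until it has $10^4u$ modules. It then returns, jumps to the place where $\gamma$ last leaves $Q_g(x)$, and becomes a pile. The time and distance involved are polynomial in $\sigma$, and hence at most $R/2$ for large $P$.

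The pile now travels along $O^*(R)$ cells of $\gamma$ and back, absorbing at least $5\Lambda R$ spares. We do the same in $H'$, with the same spares. The two labeled backgrounds agree outside $5Q$, so Lemma 11 applies. For large $P$, all of this takes place in the interior of $\Omega$ and within time $PR$. ∎

### 6.3 Bounded stretch

**Proof of the bound $O(\sigma^c\delta)$ in Theorem 1.** We may assume that $\delta\ge1$. Let $R$ be $\delta+\sigma$ times a sufficiently large polynomial in $\sigma$. Let $P$ be given by Lemma 13 for rigidity $O(\sigma)$. By Section 6.1, we may assume that $L$ exceeds a large constant multiple of $PR$.

We construct *hybrids* of $C_1$ and $C_2$, such that consecutive hybrids differ only in far-apart cubes of side $O(R)$.

**Cuts.** For $v\in R\mathbb Z^3$, let $M_v$ be the number of modules that start in $Q_{3R}(v)$. For a radius $r_v\in[R,2R]$, put
$$V_v=Q_{r_v}(v),\qquad V_v^+=Q_{r_v+\delta+1}(v).$$
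A module is a *terminal* of $v$ if its start has distance $r_v+1$ from $v$, or its target has distance $r_v+\delta+1$. By averaging, we can choose $r_v$ so that

1. there are $O(M_v/R)$ terminals, and
2. $O(M_v(\delta+\sigma)/R)$ modules start within distance $10(\delta+\sigma)$ of the boundary of $V_v$.

We define shortest paths called the *links* of $v$. First, link the start of each terminal to its target. Then, while two components of $C_2\cap V_v^+$ are within distance $2\delta+1$ and not yet joined, link them. Each of these components contains the target of a terminal. The links therefore have total length $O(\delta M_v/R)$.

**The shape of a hybrid.** Each $v$ has a status: *waiting*, *open*, or *done*. A first pass changes all statuses from waiting to open, and a second pass changes them from open to done.

The *home* of a module is its target if it starts in some $V_v$ with $v$ not waiting. Otherwise its home is its start. Define
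$$S_0=\Big(C_1\setminus\bigcup V_v\Big)\ \cup\ \Big(C_2\cap\bigcup V_v^+\Big)\ \cup\ \{\text{cells on links of open }v\},$$
where both unions run over all $v$ that are not waiting. This set contains all homes.

We claim that $S_0$ is connected. In the second pass, it consists of $C_2$ with links attached. In the first pass, consider two modules that are neighbors in $C_1$. If neither starts in an open $V_v$, their homes are neighbors. If one does, both targets lie in $V_v^+$ within distance $2\delta+1$, so they are joined. If the home of the other module is then its start, that module is a terminal of $v$, and its start is linked to its target. Hence all homes are connected. Every other cell of $S_0$ is connected to the link of a terminal, and so to a home.

Partition space into *tiles* of side $\sigma+2$. Call a tile a *seam tile* if it meets $S_0$ and, for some open $v$, it meets a link of $v$ or comes within distance $\delta+\sigma+2$ of the boundary of $V_v$. Obtain $S$ from $S_0$ by replacing the content of each seam tile with its full boundary layer and an empty interior. Then $S$ is connected. Outside the seam tiles, each cell of $S$ is the home of exactly one module.

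Moreover, $\sigma(S)=O(\sigma)$. To see this, let $x\in S$. If a seam tile meets $Q_{\sigma+1}(x)$, it provides an empty cell and a module with at least three neighbors. Otherwise $S$ agrees with $C_1$ or with $C_2$ on $Q_{\sigma+1}(x)$.

Assign each seam tile to a responsible $v$, preferring one whose link it meets. By (1) and (2), the tiles assigned to $v$ contain
$$O\big(\sigma^3(\delta+\sigma)M_v/R\big)\tag{3}$$
cells.

**The modules of a hybrid.** A module whose home is outside the seam tiles is placed at its home. In each seam tile, place the modules with homes there on its boundary layer, as far as possible. This leaves some *unplaced modules* and some *unfilled cells*, which we call *defects*. No cell is the home of more than two modules, so (3) also bounds the number of defects of $v$.

To repair them, we fix in advance a set of $\lfloor\varepsilon M_v\rfloor$ *reserve* modules for each $v$, all starting in $Q_{3R}(v)$. Let $g\geq\sigma$ be the radius from Lemma 7(a) for the rigidity bound of $S$. We require the start and target of each reserve module to have distance at least $100g$ from those of every other.

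Such sets exist with $1/\varepsilon$ polynomial in $\sigma$. Choose them greedily in order of increasing $M_v$. When we treat $v$, only $O(\varepsilon M_v)$ reserves have been chosen nearby, and each excludes $O(g^3)$ modules. By (3) and the choice of $R$, every defect of $v$ can be given its own reserve module. Call the home of that module the *site* of the defect.

- An unplaced module is put on an empty neighbor of $S$ within distance $O(\sigma)$ of its site.
- For an unfilled cell, we delete a spare cell of $S$ near its site and take away one module placed in the tile of the site. If that module was not on the deleted cell, its cell takes over the role of the deleted one.

Finally, each unfilled cell receives the module taken from its site.

This defines a labeled configuration $H$. Its shape differs from $S$ in far-apart single cells, each spare or attached. So $H$ is connected and has rigidity $O(\sigma)$. Every module lies within distance $O(R)$ of its start. If all $v$ are waiting then $H=C_1$, and if all are done then $H=C_2$. We make all choices by fixed local rules, so changing the status of $v$ changes $H$ only within distance $O(R)$ of $v$.

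**The schedule.** Divide the points $v$ into $O(P^3)$ residue classes, so that the cubes $\Omega$ of Lemma 13 are disjoint within each class. In each pass, change the statuses one class at a time.

For each $v$ in the class, apply Lemma 13 to the current hybrid and the hybrid in which only $v$ has changed. Run all the first schedules simultaneously from the current hybrid. Run all the second schedules simultaneously from the next hybrid. They are safe in disjoint cubes and end in the same configuration.

Each class thus takes time $O(PR)$, for a total of $O(P^4R)=O(\sigma^c\delta)$. All choices in the construction can be made in polynomial time. ∎

## 7 Conclusion

Long chains and large solid regions are the only obstacles to constant stretch for labeled sliding cubes. Without them, the optimal makespan can be approximated within a constant factor, with or without labels.

Two questions remain open. First, the worst-case stretch lies between $\Omega(\sigma)$ and $O(\sigma^c)$, and we do not know the exponent. Second, our lower bound for solid regions uses labels. Do unlabeled configurations without long chains always admit polylogarithmic stretch?

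## A Omitted proofs

### A.1 Moving a small group of modules

**Claim 14.** *Let $T\subset C$ and $F=C\setminus T$ be connected, with $|T|\ge2$. Let $o\in T$ be adjacent to $F$, and let $e$ be an empty neighbor of $o$. Then $2^{O(|T|)}$ moves of modules of $T$ turn $T$ into a connected set containing $o$ and $e$. If $|T|\ge3$, this set also contains a second neighbor of $o$.*

*Proof.* Call the modules of $T$ *tokens*, and use induction on $|T|$. The induction hypothesis provides the following operation.

> **(∗)** Let $X$ be a smaller connected set of tokens whose deletion leaves the configuration connected. Let $(p,q,r,s)$ be a square with $p\in X$, with $q$ empty, and with $r,s$ occupied and outside $X$. Then a token of $X$ can be put on $q$. If $|X|=1$, this is a slide. Otherwise $X$ stays connected and still contains $p$.

Put $o=0$, and call the components of $T-o$ *legs*. We stop as soon as the conclusion holds.

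*Case 1: some token $v\perp e$ adjacent to $o$ has $v+e\notin F$.* If its leg is $\{v\}$, use a convex transition. Otherwise, apply the induction hypothesis to the leg to put a token on $v+e$, unless one is there already. Then apply (∗) to the square $(v+e,e,o,v)$ and the component of $v+e$ in $T\setminus\{o,v\}$.

*Case 2: some token $v\perp e$ is adjacent to $o$, and $v+e\in F$ for all such $v$.* Every leg touches $F$, except possibly the leg of $-e$. If that leg does not, then $v-e$ is empty, and (∗) for $(-e,v-e,v,o)$ joins it to the leg of $v$. Now $o$ can slide to $e$. Refill $o$ by applying (∗) to $(v,o,e,v+e)$ and the leg of $v$.

*Case 3: $w=-e$ is the only token adjacent to $o$.* If some neighbor $v\perp e$ is empty, use the previous cases to fill $v$ and then $e$.

Otherwise fix a neighbor $v\perp e$, which lies in $F$. If $w+v$ is empty, fill it by (∗). If $e+v$ is now a token, apply (∗) to $(e+v,e,o,v)$ and its component in $T\setminus\{o,w\}$, and we are done.

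In the remaining situation, the leg touches $F$, so $o$ can move. It slides to $e$ if $e+v\in F$, and otherwise makes a convex transition to $e+v$. We refill $o$ as follows.

- If $w$ is empty, the leg is a single token at $w+v$. It makes a convex transition to $o$.
- Otherwise, apply (∗) to $(w,o,v,w+v)$ and the component of $w$ in the leg without $w+v$. If this vacates $w$ and the leg has further tokens, apply (∗) to them and the square $(w+v,w,o,v)$.

Finally, if $e$ is still empty, the token at $e+v$ slides to it. Each case makes $O(1)$ recursive calls, which gives the bound on the number of moves. ∎

### A.2 Proof of Lemma 6

Call a cell a *star* if it and its six neighbors are occupied. We build a path of stars, use it to fill a cube, and take a heap from that cube.

**Step 1: a path of stars.** We maintain a connected set $T$ of tokens whose complement $F$ in the configuration is connected, and a root $o\in T$ adjacent to $F$. Initially $T=S$, and $o$ is adjacent to the prescribed cell. Use coordinates with $o=0$.

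Suppose that $o$ has at least two neighbors outside $F$. We show how to hand at most half of the tokens to $F$, including one in $Q_1(o)$.

By Claim 14, we may assume that two neighbors of $o$ are tokens. For each token $v$ adjacent to $o$, choose a neighbor $a_v\in F$ of $o$ perpendicular to $v$, if there is one. Split $T-o$ into connected parts $T_v\ni v$, where $T_v$ also receives $v+a_v$ if that cell is a token. When $a_v$ exists, (∗) makes $T_v$ touch $F$ at $v$ or $v+a_v$, and then $T_v$ can be handed over. If there are two such parts, hand over the smaller one.

Otherwise $o$ has exactly one neighbor $a$ in $F$, and the only parts are $T_v$ and $T_{-a}$. If $T_v$ is not the larger one, hand it over. If it is, make it touch $F$, and apply Claim 14 to $T_{-a}\cup\{o\}$ and an empty neighbor perpendicular to $a$. A new split then has two suitable parts.

After at most $26$ rounds, $o$ is a star with exactly one neighbor outside $F$. Hand $o$ to $F$, and make this neighbor the new root. This builds a path of stars $p_1,p_2,\ldots$, and $|T|$ shrinks by a bounded factor per star.

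Stop at the first star $p_{j+1}$ at which $|T|$ is below a large constant $K$, and keep $p_{j+1}$ as a token. Then $|T|=\Omega(K)$. We can make $j$ as large as we like by increasing $k_0$.

**Step 2: supplying the path.** Call a star *served* if, whenever its module has moved away, it can be refilled at the cost of one token, without changing the occupied cells outside $T$. We show that $p_1,\ldots,p_j$ are served.

Let $F_i$ be the set $F$ when $p_i$ has become a star but is still a token. It contains every neighbor of $p_i$ except $p_{i+1}$. Hence $F_{i+1}-p_i$ is connected. This set contains every other neighbor of $p_i$ and $p_{i+1}$ except $p_{i+2}$. For $i<j$, the star $p_{i+2}$ is joined to it through a side neighbor. So $p_{i+1}$ can slide into a hole at $p_i$.

Once the hole reaches $p_j$, Claim 14 fills it from $T$. The other neighbors of $p_j$ are not tokens, so the remaining tokens are connected, and $p_{j+1}$ is again a star.

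**Step 3: filling a cube.** Let $p$ be the middle cell of a path of five served cells far from $T$, and let $a$ be a unit vector. We make $w=p+a$ served using $O(1)$ tokens.

There is nothing to do if $w$ is next to $p$ on the path. Otherwise one path neighbor of $p$ is $q=p+v$ with $v\perp a$. Let $p'$ be the other, and put $w'=q+a$. Deleting $p$ and $w$ does not separate their neighbors, except possibly $w+a$:

- For $v'\perp v$ with $v'\ne a$, the cell $p+v'$ is joined to $q$ through $q+v'$.
- If $p-v=p'$, it is joined to $p+v'$ through $p'+v'$, where $v'\perp a,v$. Otherwise $p-v$ is joined to $p'$ through $p'-v$.
- For $v'\perp a$, the cell $w+v'$ is adjacent to $p+v'$.

The cell $w+a$ causes no difficulty if it is empty or if $w'+a$ is occupied. In these cases $w$ may move away, after which $p$ slides into its place and is refilled. The same holds for $w'$ and $q$, unless $w'$ is next to $q$ on the path. In that case $w'+a$ is already occupied.

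If $w+a$ and $w'+a$ are both empty, a convex transition of $w$ fills $w'+a$. If exactly one is empty, a slide of $w$ or $w'$ fills it. Then fill each empty $w+v'$ with $v'\perp a$ by sliding $w$ along $p$ and $p+v'$. Now $w$ is served.

By repeatedly translating subpaths in this way, we fill a cube $Q_d(p_i)$. The number of tokens used and the radius of the region involved depend only on $d$. We choose $d$ large and then $K$ large. The index $i$ must keep this region away from $T$ and keep $p_i$ away from both ends of the path. Such an $i$ exists with $i$ bounded in terms of $d$ and $K$ alone. We choose $k_0$ last.

**Step 4: the heap.** Regard $B_{d-1}(p_i)$, without $p_i$ and the half-axis above it, as a heap at $p_i$. It has at least $\kappa$ modules. The remaining background is connected through the boundary of the cube.

If the cube misses $C\setminus S$, a tour reduces the background to $C\setminus S$. Otherwise, a tour first deletes everything outside $C\setminus S$ and the cube. The heap is then large enough to refill the whole cube, and a second tour reduces the background to $C\setminus S$.

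The heap now has $|S|\ge k_0$ modules and lies within distance $i+d+1$ of the prescribed cell. It moves there by Lemma 5. ∎

### A.3 Proof of Lemma 7

Let $m(r)=|C\cap Q_r(x)|$, and let $\lambda$ be a large constant multiple of $k\sigma^3$. There is a radius $r\ge\sigma$, polynomial in $\lambda$, with
$$t:=m(r)-m(r-1)\le m(r-\sigma)/\lambda .$$
Otherwise $m$ would double every $\sigma+\lambda$ steps, contradicting $m(r)\le(2r+1)^3$. Put $W=Q_r(x)$, and take $g$ polynomially larger than $r$.

Every module of $Q_{r-\sigma}(x)$ is within distance $\sigma$ of a module of degree other than two. So $W$ contains at least $\lambda t/(2\sigma+1)^3$ such modules.

Call the $t$ modules on the boundary of $W$ *terminals*. Let the *core* $Z$ be an inclusion-minimal subset of $C\cap W$ that contains the terminals and preserves their connections within $W$. The other modules in $W$ are *loose*, and their components are *clusters*.

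All leaves of a spanning forest of $Z$ are terminals. Call its terminals and branch vertices *special*; there are at most $2t$ of them. An edge of $Z$ outside the forest closes a cycle. By minimality, all vertices of that cycle other than the ends of the edge are special. Hence every cell at distance at least two in $Z$ from the special cells has degree two in $Z$.

Call a core cell *plain* if this distance is at least four. The core splits into $O(t)$ *pieces*, each a path of plain cells or a single other cell. A module of degree other than two is loose, adjacent to a loose module, or not plain. By the choice of $\lambda$, the number of loose modules therefore exceeds any prescribed constant multiple of $kt$.

A loose module farthest from the core in $C\cap W$ is spare. This proves (a).

For (b), choose a piece whose adjacent clusters contain at least $k+6k_0$ modules. If one of these clusters has at least $k_0$ modules, apply Lemma 6 to a subtree of it. The heap then collects $k$ modules by touring the piece and its clusters.

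Otherwise the piece is a path of plain cells. We lead one cluster to every neighbor of the path outside the core, merging it with the clusters that it touches. We stop when it has $k_0$ modules. Suppose that it contains $p+v$, with $p$ on the path. There are two kinds of steps.

- Let $p'$ be next to $p$ on the path, with $v\perp p'-p$ and $p'+v\notin Z$. Operation (∗) takes the cluster to $p'+v$.
- Let $v'\perp v$ with $p+v'\notin Z$, and suppose that $q=p+v+v'\notin Z$. If $p+v'$ is empty, the moves of Case 1 in Claim 14 fill it without moving $p$. If $p+v$ and $p+v'$ now lie in different clusters, (∗) fills $q$ and joins them.

Each $p$ has only two core neighbors, so these steps reach all the required cells. They fail only if $q\in Z$.

In that event, $p$ and $q$ have no common neighbor in $Z$. Their distance in $Z$ is therefore at least four, or infinite. Add $p+v$ to the core. This either merges two of its components or closes a cycle through $p$. In the latter case, the two old core cells following $p$ on the cycle have degree two in the old core, and both can be made loose. Make the core minimal again, preserving its connections between terminals, and restart.

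Each restart lexicographically decreases the pair consisting of the number of components and the size of the core. There are thus polynomially many restarts. The core grows at most $t$ times, by one cell each time, so enough loose modules remain for the counting above. The connections between terminals are preserved throughout, so the schedule is safe. ∎

### A.4 Proof of Lemma 8

Every cell has distance at least $b/2$ from the center of $X$ or of $Y$. It therefore suffices to exchange a module $\alpha$ at a cell $p$ with the module $\beta$ at $x+(1,1,1)$, where $x$ is one of the two centers and has distance at least $b/2$ from $p$. These transpositions form a connected graph, so they generate all permutations.

Let $y=p+(3,3,3)$. Choose a path $\gamma$ of length $O(b)$ from $x$ to $y$ that avoids $\beta$ and keeps $L_1$-distance at least $9$ from $p$. Fill its tube as in Lemma 5, and then fill $B_{15}(y)$.

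Neither $\alpha$ nor $\beta$ has to move. The pumps at $x$ and $y$ avoid them by Lemma 4. A pump at any other $z\in\gamma$ stays in $B_7(z)$, which misses $p$. No such pump is needed near $\beta$, because $B_{16}(x)$ remains full.

Now pump at $x$, move the hole to $y$, and pump at $x$ again. Extend $\gamma$ to $p$ by a shortest path. The cells within distance one of the extended path contain $\alpha$, $\beta$, and both holes. They induce a 2-connected graph that is not a cycle, and they remain deep while the holes move among them.

By (R2), we can exchange $\alpha$ and $\beta$ and restore everything else. Reversing all the preparatory moves leaves exactly this transposition. ∎
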